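\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TOWER}{\textsf{TOWER}}
\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\EXPTIME}{\textsf{EXPTIME}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{On the Skolem problem for polynomial recursive sequences}
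\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A polynomial recursive sequence is obtained by iterating one polynomial map, with no tests and no branching. We show that such iterations can nevertheless compute every Kalm\'ar elementary function exactly. Our main result is that the \emph{Skolem problem}, which asks whether a given sequence has a zero, is \TOWER-hard for polynomial recursive sequences of integers. So it has no algorithm of elementary complexity; the previous lower bound was \PSPACE. The same hardness follows for ultimate equivalence and for point-to-point reachability. If a single initial value is left unknown, the problem becomes undecidable.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A sequence is \emph{polynomial recursive}, or \emph{poly-recursive}, if it belongs to a finite family of sequences whose next values are given by polynomials in their current values. Linear recursive sequences are of this kind, and so are $n!$ and $2^{2^n}$. Cadilhac, Mazowiecki, Paperman, Pilipczuk and S\'enizergues~\cite{CMPPS} studied the expressive power of this class and proved that it contains neither $n^n$ nor the Catalan numbers. The same objects appear in automata theory as polynomial automata over one letter~\cite{BDSW}, in verification as single-path polynomial loops~\cite{MMK}, and in arithmetic dynamics as orbits of polynomial maps.

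There are two basic algorithmic questions about the zeros of a sequence. \emph{Zeroness} asks whether all terms are zero, and it is decidable for poly-recursive sequences~\cite{BDSW}. The \emph{Skolem problem} asks whether some term is zero. For linear recursive sequences it is \NP-hard~\cite{BP}, and its decidability is a long-standing open question; see~\cite{LOW}. For poly-recursive sequences, Clemente, Donten-Bury, Mazowiecki and Pilipczuk~\cite{CDMP} proved \PSPACE-hardness, and we know of no stronger bound. Their reduction works over the two-element field, where \PSPACE{} is also an upper bound. To go further one has to compute with unbounded numbers.

The difficulty is the absence of branching. By a theorem of Bell, Ghioca and Tucker~\cite{BGT}, the zero set of a poly-recursive sequence is a union of finitely many arithmetic progressions and a set of Banach density zero. Hence a sequence that vanishes on arbitrarily long intervals is ultimately zero. This rules out the usual simulation of a counter machine, which needs flags that are raised again and again after longer and longer waits.

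What remains possible is a flag that is used only once. Fix $x\in\N$, start all of the following sequences at $1$, and let
\begin{equation}\label{eq:example}
\begin{cases}
\alpha_{n+1}=(x-n)\,\alpha_n,\\
v_{n+1}=x\,v_n,\\
q_{n+1}=\alpha_n+(x-n)\,q_n,\\
p_{n+1}=\alpha_nv_n+(x-n)\,p_n.
\end{cases}
\end{equation}
At time $n=x$ the factor $x-n$ erases the history of $p$ and $q$, leaving $q_{x+1}=x!$ and $p_{x+1}=x!\cdot x^x$. From then on $\alpha_n=0$, so $p$ and $q$ are only multiplied by a common nonzero factor. Thus $p_n/q_n=x^x$ for all $n>x$: the system has computed a number and stored it. This paper shows how much can be built from this mechanism.

\subparagraph*{Our results.}
We call a system \emph{triangular} if, as in~\eqref{eq:example}, each sequence satisfies a first-order linear recurrence whose coefficients are polynomials in the earlier sequences. We prove three results about triangular systems with integer coefficients.
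\begin{itemize}
\item Every Kalm\'ar elementary function $f$ is computed by a fixed system, in the sense that $p_n/q_n=f(x)$ for all large $n$. Every set decidable in elementary time is the set of those $x$ for which a fixed system has a zero (Theorem~\ref{thm:elementary}).
\item The Skolem problem is \TOWER-hard. Moreover, for every $k$ there is a fixed system of dimension $O(k)$ for which it is $k$-\EXPTIME-hard, the instance being one initial value (Theorem~\ref{thm:tower}). This is our main result. \TOWER-hardness also holds for quadratic systems, and for sequences given by a single polynomial recurrence.
\item With one unknown initial value the Skolem problem is undecidable. It is also undecidable for \emph{diagonals} of systems, a class of sequences whose simplest new member is $n^n$ (Theorem~\ref{thm:undecidable}).
\end{itemize}
We do not settle whether the Skolem problem itself is decidable. Any upper bound for poly-recursive sequences would also solve the linear case.

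The proof has two new ingredients. The first is that finitely many loops, each running for a time computed by the previous ones, can be merged into one system without branching. The second is that division with remainder can be done by such loops. Mazzanti's basis for the elementary functions~\cite{Mazzanti} then supplies the rest. The product $x(x-1)\cdots(x-n+1)$ in~\eqref{eq:example} was used before by Lee and Nam (see~\cite[Example~1.12]{YZ}) and by Bell~\cite{Bell}, to force an unknown to be a natural number. Here it serves to stop one computation and start the next.

\subparagraph*{Applications.}
Point-to-point reachability for a linear map is decidable in polynomial time~\cite{KL}. For a polynomial map, M\"ullner, Moosbrugger and Kov\'acs~\cite{MMK} showed that it is at least as hard as the linear Skolem problem, and that so is computing the strongest polynomial invariant. We show that reachability is \TOWER-hard and that strongest invariants can have non-elementary degree. It is also \TOWER-hard to decide whether two poly-recursive sequences are ultimately equal, and whether one is bounded or linear recursive.

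Bell~\cite{Bell} recently proved that it is undecidable whether some iterate of a polynomial map sends a point of one variety into another. His starting variety has dimension $8$, in an ambient space of dimension $17$. At the price of a larger ambient space, we obtain undecidability when the starting variety is a line and the target is a point.

\subparagraph*{Organisation.}
Section~\ref{sec:preliminaries} fixes the notation. Section~\ref{sec:loops} introduces a small programming language and shows that it computes all elementary functions. Section~\ref{sec:clocks} translates this language into triangular systems. The lower bounds are proved in Section~\ref{sec:zeros} and applied in Section~\ref{sec:applications}. Open questions are discussed in Section~\ref{sec:conclusion}.

\section{Preliminaries}
\label{sec:preliminaries}

We write $\N=\{0,1,2,\ldots\}$, and we put $\exp_0(x)=x$ and $\exp_{k+1}(x)=2^{\exp_k(x)}$.

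\subparagraph*{Systems.}
A \emph{system} of dimension $k$ consists of polynomials $P_1,\ldots,P_k\in\Z[\xi_1,\ldots,\xi_k]$ and initial values $u^1_0,\ldots,u^k_0\in\Z$. It defines $k$ sequences, called its \emph{registers}, by
\[
u^i_{n+1}=P_i(u^1_n,\ldots,u^k_n)\qquad\text{for all }n\in\N.
\]
We call $F=(P_1,\ldots,P_k)$ the \emph{update map}, $\vec u_n=(u^1_n,\ldots,u^k_n)$ the \emph{state} at time $n$, and $u_n=u^k_n$ the \emph{output}. Poly-recursive sequences are the outputs of systems in which rational numbers are also allowed. Since we prove lower bounds, working over $\Z$ only makes the results stronger.

In a \emph{system with $r$ inputs} the first $r$ registers are constant, that is, $P_i=\xi_i$ for $i\leq r$, and their initial values are left open. We write $u_n(x)$ for the output when these values are $x\in\R^r$.

\begin{definition}
A system is \emph{triangular} if for every $i$ we have $P_i=A_i\xi_i+B_i$ with $A_i,B_i\in\Z[\xi_1,\ldots,\xi_{i-1}]$.
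\end{definition}

By induction on $i$, in a fixed triangular system $u^i_n$ has $O(n^i)$ bits. In particular, such systems cannot perform repeated squaring.

\subparagraph*{Elementary functions.}
A function $f\colon\N^r\to\N$ is \emph{(Kalm\'ar) elementary} if for some $c$ it is computable by a Turing machine in time $\exp_c(\max_i x_i)$. Every elementary function is bounded by a function of this form; see~\cite{Cutland}. A set is elementary if its characteristic function is. We use the following theorem, with the conventions $0^0=1$ and $\floor{x/0}=0$.

\begin{theorem}[Mazzanti~\cite{Mazzanti}; see also~\cite{PSS}]\label{thm:mazzanti}
The elementary functions are exactly the functions obtained by composition from constants, projections and the five operations
\[
x+y,\qquad \max(x-y,0),\qquad xy,\qquad \floor{x/y},\qquad x^y.
\]
\end{theorem}

\subparagraph*{Complexity.}
The class $k$-\EXPTIME{} consists of the languages decidable in time $\exp_k(\pi(n))$ for a polynomial $\pi$. The class \TOWER{} consists of those decidable in time $\exp_{\eta(n)}(1)$ for an elementary function $\eta$. Hardness for $k$-\EXPTIME{} refers to polynomial-time reductions, and hardness for \TOWER{} to many-one reductions computable in elementary time. No \TOWER-hard problem is decidable in elementary time~\cite{Schmitz}.

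Fix a standard encoding of pairs $(\mathcal M,\omega)$, where $\mathcal M$ is a Turing machine and $\omega$ is a word, by numbers $e\geq 2^{|\omega|}$. Let $U(e,t)=0$ if $e$ encodes a pair such that $\mathcal M$ accepts $\omega$ within $t$ steps, and let $U(e,t)=1$ otherwise. The function $U$ is elementary, while the set
\[
K=\{e\in\N : U(e,t)=0\text{ for some }t\in\N\}
\]
is undecidable.

\section{Loop programs}
\label{sec:loops}

It is convenient to program first in a language that has division and loops with an exit test. The loops cannot be nested, and their bodies contain no tests. A \emph{rational expression} is a formal quotient of two polynomials with integer coefficients. It is \emph{defined} at a point if its denominator is nonzero there.

\begin{definition}\label{def:loop}
A \emph{loop} with arguments $z=(z_1,\ldots,z_s)$ and variables $v_1,\ldots,v_m$ consists of
\begin{itemize}
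\item for each $i$, an integer $c_i$ and rational expressions $a_i,b_i$ in $z,v_1,\ldots,v_{i-1}$;
\item rational expressions $g$ (the \emph{guard}) and $h$ (the \emph{result}) in $z,v_1,\ldots,v_m$.
\end{itemize}
For $z\in\R^s$ it defines the sequences
\[
v_i(0)=c_i,\qquad v_i(j+1)=a_i(j)\,v_i(j)+b_i(j),
\]
where $f(j)$ denotes the value of an expression $f$ at $z,v_1(j),\ldots,v_m(j)$. The loop is \emph{legal} on $z$ if all of $a_i(j)$, $b_i(j)$, $g(j)$ are defined for all $j\in\N$, there is at most one $M\in\N$ with $g(M)=0$, and $h(M)$ is defined for such an $M$. If $M$ exists, the loop \emph{stops after $M$ steps} and returns $h(M)$. Otherwise it \emph{diverges}.
\end{definition}

A \emph{program} with $r$ inputs is a list of $\ell\geq1$ loops, where each argument of a loop is an input or the value returned by an earlier loop. The loops are executed in order, until one diverges or the list ends. The program is \emph{legal} on $x\in\R^r$ if every executed loop is legal on its arguments. If the loops stop after $M_1,\ldots,M_\ell$ steps, then the program \emph{halts in time} $\sum_{i=1}^\ell(M_i+1)$ and returns the value of the last loop.

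Here are three examples. Each uses a \emph{counter}, that is, a variable with $\kappa(0)=0$ and $\kappa(j+1)=\kappa(j)+1$.
\begin{itemize}
\item \emph{Arithmetic.} The loop with guard $\kappa$ stops after $0$ steps, and it can return any fixed integer polynomial in its arguments.
\item \emph{Power.} Let $v(0)=1$ and $v(j+1)=z_1v(j)$, with guard $\kappa-z_2$ and result $v$. For $z_2\in\N$ this loop returns $z_1^{z_2}$ after $z_2$ steps.
\item \emph{Logarithm.} Let $v(0)=1$ and $v(j+1)=2v(j)$, with guard $v-z_1$ and result $\kappa$. If $z_1=2^M$ with $M\in\N$, this loop returns $M$ after $M$ steps. Otherwise it diverges.
\end{itemize}
All three are legal on all real arguments.

Integer division is harder, because the usual algorithms make a comparison in every iteration. Instead, we write $\floor{x/y}$ as a coefficient of a polynomial that has a closed form, and recover this coefficient by interpolation at powers of two. The interpolation weights obey a first-order recurrence, by the classical argument behind the $q$-binomial theorem.

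\begin{lemma}\label{lem:division}
There is a program that is legal on all pairs of integers $x\geq0$, $y\geq1$ and returns $\floor{x/y}$ in time polynomial in $x+y$.
\end{lemma}

\begin{proof}
Put $w=xy$ and $D=w+x$, and consider the polynomial
\[
G(t)=\Bigl(\sum_{m=1}^{x}t^{my}\Bigr)\Bigl(\sum_{m=0}^{x}t^{m}\Bigr)=\sum_{i=0}^{D}G_it^i.
\]
Its coefficient $G_x$ counts the $m\in\{1,\ldots,x\}$ with $my\leq x$, so $G_x=\floor{x/y}$. For $t>1$ we have
\begin{equation}\label{eq:closed}
G(t)=\frac{t^y\,(t^{w}-1)\,(t^{x+1}-1)}{(t^y-1)\,(t-1)}.
\end{equation}
Next, let
\[
\Phi(s)=\prod_{i=0}^{D}\bigl(1-2^{x-i}s\bigr)=\sum_{j\geq0}\varphi_js^j,
\qquad
\psi_j=\varphi_0+\ldots+\varphi_j,
\qquad
\gamma_j=\frac{G(2^{j+1})}{2^{x(j+1)}}.
\]

\begin{claim}\label{cl:extract}
We have $\sum_{j=0}^D\psi_j\neq0$ and $\sum_{j=0}^D\psi_j\gamma_j=\floor{x/y}\cdot\sum_{j=0}^D\psi_j$.
\end{claim}

\begin{proof}
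The factor of $\Phi$ with $i=x$ is $1-s$. Hence $\Psi(s)=\Phi(s)/(1-s)$ is a polynomial of degree $D$, and it equals $\sum_{j=0}^D\psi_js^j$. Its roots are the numbers $2^{i-x}$ with $0\leq i\leq D$ and $i\neq x$. In particular $\sum_{j=0}^D\psi_j=\Psi(1)\neq0$. Since $\gamma_j=\sum_{i=0}^DG_i\,(2^{i-x})^{j+1}$, we get
\[
\sum_{j=0}^D\psi_j\gamma_j=\sum_{i=0}^DG_i\,2^{i-x}\,\Psi(2^{i-x})=G_x\,\Psi(1).\qedhere
\]
\end{proof}

\begin{claim}\label{cl:weights}
We have $\varphi_0=1$ and $\displaystyle\varphi_{j+1}=\frac{2^{j-w}-2^{x+1}}{2^{j+1}-1}\,\varphi_j$ for all $j\in\N$.
\end{claim}

\begin{proof}
The exponents $x-i$ in the definition of $\Phi$ run from $-w$ to $x$. Therefore
\[
(1-2^{-w}s)\,\Phi(2s)=(1-2^{x+1}s)\,\Phi(s).
\]
Comparing the coefficients of $s^{j+1}$ gives $2^{j+1}\varphi_{j+1}-2^{j-w}\varphi_j=\varphi_{j+1}-2^{x+1}\varphi_j$.
\end{proof}

The program first computes $D$, $X=2^x$, $Y=2^y$ and $W=2^w$ using arithmetic and power loops. It then runs the following loop with arguments $D,X,Y,W$.
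\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c}
\text{variable}&\text{initial value}&\text{next value}&\text{value at step }j\\ \hline
\kappa&0&\kappa+1&j\\
\tau_1,\ \tau_2,\ \tau_3,\ \tau_4&1&2\tau_1,\ X\tau_2,\ Y\tau_3,\ W\tau_4&2^j,\ X^j,\ Y^j,\ W^j\\
\varphi&1&\frac{\tau_1-2XW}{W(2\tau_1-1)}\cdot\varphi&\varphi_j\\
\theta&0&\theta+\varphi&\sum_{i<j}\varphi_i\\
R&0&R+(\theta+\varphi)&\sum_{i<j}\psi_i\\
S&0&S+(\theta+\varphi)\,\gamma&\sum_{i<j}\psi_i\gamma_i
\end{array}
\]
Here $\gamma$ abbreviates the rational expression
\[
\gamma=\frac{Y\tau_3\,(W\tau_4-1)\,(2X\tau_1\tau_2-1)}{X\tau_2\,(Y\tau_3-1)\,(2\tau_1-1)}.
\]
By~\eqref{eq:closed} with $t=2^{j+1}$, its value at step $j$ is $\gamma_j$. Together with Claim~\ref{cl:weights}, this verifies the last column. Each update has the form required by Definition~\ref{def:loop}, and all denominators are positive at every step, because $X,W\geq1$ and $Y\geq2$.

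We take $\kappa-D-1$ as the guard and $S/R$ as the result. By Claim~\ref{cl:extract}, the loop is legal and returns $\floor{x/y}$ after $D+1$ steps.
\end{proof}

\begin{proposition}\label{prop:programs}
For every elementary $f\colon\N^r\to\N$ there is a program that is legal on every $x\in\N^r$ and returns $f(x)$, in time bounded by an elementary function of $x$.
\end{proposition}

\begin{proof}
Constants, projections, sums, products and powers are given by the examples above. For $y\in\N$, the power $0^y$ is $1$ if $y=0$, and $0$ otherwise. Hence for all $x,y\in\N$,
\[
\floor{x/y}=(1-0^y)\cdot\floor{x/(y+0^y)}
\qquad\text{and}\qquad
\max(x-y,0)=(x-y)\cdot0^{\floor{y/(x+1)}}.
\]
The divisors on the right-hand sides are positive, so Lemma~\ref{lem:division} applies. Thus each operation of Theorem~\ref{thm:mazzanti} has a program whose running time is polynomial in the values of its arguments. Write $f$ as a composition of these operations and concatenate their programs. The argument of every operation is an elementary function of $x$, so the total time has an elementary bound.
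\end{proof}

\section{Clocks}
\label{sec:clocks}

We now remove the divisions, the exit tests and the sequential composition. In the resulting system, all loops of a program run simultaneously and forever. Each computes meaningless values until its predecessor stops, and at that moment it is restarted.

Consider a system and fix its input. If $p$ is an integer polynomial in the registers, then $p_n$ denotes its value at time $n$.

\begin{definition}
Let $p,q,\alpha,\beta$ be integer polynomials in the registers.
\begin{itemize}
\item The \emph{fraction} $(p,q)$ \emph{represents} $v\in\R$ at time $n$ if $q_n\neq0$ and $p_n=v\,q_n$.
\item The \emph{clock} $(\alpha,\beta)$ \emph{fires} at time $T$ if
\[
\alpha_T\neq0,\quad\beta_T=0,\qquad\text{and}\qquad\alpha_n=0,\quad\beta_n\neq0\quad\text{for all }n>T.
\]
\end{itemize}
\end{definition}

Note that nothing is required of a clock before time $T$. This is what makes the construction possible.

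Fractions can be substituted into rational expressions. Let $f=N/N'$ be a rational expression in $t$ variables, let $d$ bound the degrees of $N$ and $N'$, and let $(p^1,q^1),\ldots,(p^t,q^t)$ be fractions. Then
\begin{equation}\label{eq:substitution}
\hat f=(q^1\cdots q^t)^d\,N\Bigl(\frac{p^1}{q^1},\ldots,\frac{p^t}{q^t}\Bigr),
\qquad
\check f=(q^1\cdots q^t)^d\,N'\Bigl(\frac{p^1}{q^1},\ldots,\frac{p^t}{q^t}\Bigr)
\end{equation}
are integer polynomials in the registers. If at some time the given fractions represent a point where $f$ is defined, then $(\hat f,\check f)$ represents the value of $f$ at that point.

\begin{lemma}\label{lem:restart}
Given a clock $(\alpha,\beta)$ and fractions $(\hat s,\check s)$, $(\hat a,\check a)$, $(\hat b,\check b)$ in a triangular system, append two registers $q$ and $p$, in this order, with $q_0=p_0=0$ and
\begin{equation}\label{eq:restart}
\begin{cases}
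q_{n+1}=\alpha_n\check s_n+\beta_n\,\check a_n\check b_n\,q_n,\\
p_{n+1}=\alpha_n\hat s_n+\beta_n\bigl(\hat a_n\check b_n\,p_n+\check a_n\hat b_n\,q_n\bigr).
\end{cases}
\end{equation}
The new system is triangular. Further, let real sequences satisfy $v(j+1)=a(j)v(j)+b(j)$, and suppose that on some input:
\begin{itemize}
\item the clock fires at time $T$, and $(\hat s,\check s)$ represents $v(0)$ at time $T$;
\item for all $j\in\N$, the fractions $(\hat a,\check a)$ and $(\hat b,\check b)$ represent $a(j)$ and $b(j)$ at time $T+1+j$.
\end{itemize}
Then $(p,q)$ represents $v(j)$ at time $T+1+j$, for all $j\in\N$.
\end{lemma}

\begin{proof}
Each equation in~\eqref{eq:restart} is affine in its own register, with coefficients that depend only on earlier registers. So the system is triangular.

Since $\beta_T=0$, we have $(p_{T+1},q_{T+1})=\alpha_T\cdot(\hat s_T,\check s_T)$. This represents $v(0)$ because $\alpha_T\neq0$. Now let $n=T+1+j$ and assume that $(p,q)$ represents $v(j)$ at time $n$. As $\alpha_n=0$ and $\beta_n\neq0$, we get $q_{n+1}=\beta_n\check a_n\check b_nq_n\neq0$ and
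\[
\frac{p_{n+1}}{q_{n+1}}=\frac{\hat a_n}{\check a_n}\cdot\frac{p_n}{q_n}+\frac{\hat b_n}{\check b_n}=v(j+1).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:simulation}
For every program with $r$ inputs there is a triangular system with $r$ inputs, with registers $p,q$ and nonnegative output $u$, such that the following holds for every $x\in\R^r$ on which the program is legal.
\begin{enumerate}
\item If the program halts in time $T$, then $(p,q)$ represents the returned value at every time $n>T$.
\item We have $u_n(x)=0$ if and only if the program halts in some time $T\leq n-2$ and returns $0$.
\end{enumerate}
For programs with $\ell$ loops, all taken from a fixed finite set, the system has dimension $O(r+\ell)$ and bounded degree and coefficients, and it can be constructed in time polynomial in $r+\ell$.
\end{theorem}

\begin{proof}
We start with the input registers, and assign the fraction $(x_i,1)$ to the $i$th input. We add a register $\alpha^0$ with $\alpha^0_0=1$ and $\alpha^0_{n+1}=0$, and we put $\beta^0=1-\alpha^0$. The clock $(\alpha^0,\beta^0)$ fires at time $T_0=0$.

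For $i=1,\ldots,\ell$ we add registers for the $i$th loop in three steps. By then we have a clock $(\alpha^{i-1},\beta^{i-1})$ and a fraction for each argument of this loop. We use the notation of Definition~\ref{def:loop}.

\emph{Variables.} For $t=1,\ldots,m$, substitute the fractions of $z,v_1,\ldots,v_{t-1}$ into $a_t$ and $b_t$, as in~\eqref{eq:substitution}. Append two registers by~\eqref{eq:restart}, using the resulting two fractions, the clock $(\alpha^{i-1},\beta^{i-1})$, and $(\hat s,\check s)=(c_t,1)$. These two registers form the fraction of $v_t$.

\emph{The next clock.} Substitute the fractions of $z,v_1,\ldots,v_m$ into the guard and the result, obtaining $(\hat g,\check g)$ and $(\hat h,\check h)$. Put $\beta^i=\hat g$, and append a register $\alpha^i$ with $\alpha^i_0=0$ and
\begin{equation}\label{eq:clock}
\alpha^i_{n+1}=\alpha^{i-1}_n+\beta^{i-1}_n\,\beta^i_n\,\alpha^i_n.
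\end{equation}

\emph{The result.} Append two registers by~\eqref{eq:restart}, now using the clock $(\alpha^i,\beta^i)$ and
\[
(\hat s,\check s)=(\hat h,\check h),\qquad(\hat a,\check a)=(1,1),\qquad(\hat b,\check b)=(0,1).
\]
They form the fraction of the value returned by the $i$th loop.

All three steps preserve triangularity and do not depend on the input. Now fix an input on which the program is legal. If the first $i$ loops stop, after $M_1,\ldots,M_i$ steps, put $T_i=T_{i-1}+1+M_i$.

\begin{claim}\label{cl:invariant}
Let $1\leq i\leq\ell$ and suppose that the first $i-1$ loops stop. If the $i$th loop diverges, then $\alpha^i_n\neq0$ for all $n>T_{i-1}$. If it stops, then $\alpha^i_n\neq0$ for $T_{i-1}<n\leq T_i$, the clock $(\alpha^i,\beta^i)$ fires at time $T_i$, and the returned value is represented by its fraction at all times $n>T_i$.
\end{claim}

\begin{proof}
We use induction on $i$. Write $T=T_{i-1}$. By the induction hypothesis, or directly when $i=1$, the clock $(\alpha^{i-1},\beta^{i-1})$ fires at time $T$, and the arguments of the $i$th loop are represented at all times $n>T$.

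Since the loop is legal, the expressions $a_t,b_t,g$ are defined at every step, including the steps after it stops. Applying Lemma~\ref{lem:restart} for $t=1,\ldots,m$ in turn, we see that the fraction of $v_t$ represents $v_t(j)$ at time $T+1+j$, for all $j\in\N$. So $(\hat g,\check g)$ represents $g(j)$ at that time, and therefore
\begin{equation}\label{eq:guard}
\beta^i_{T+1+j}=0\quad\text{if and only if}\quad g(j)=0.
\end{equation}
By~\eqref{eq:clock} we have $\alpha^i_{T+1}=\alpha^{i-1}_T\neq0$. For $n>T$ we have $\alpha^i_{n+1}=\beta^{i-1}_n\beta^i_n\alpha^i_n$, where $\beta^{i-1}_n\neq0$. Hence $\alpha^i_{T+1+j}\neq0$ if and only if $g(0),\ldots,g(j-1)$ are all nonzero. This settles the case of a diverging loop.

If the loop stops, then $M_i$ is the only zero of $g$. So $\alpha^i_n$ is nonzero for $T<n\leq T_i$ and zero for $n>T_i$. Together with~\eqref{eq:guard}, this shows that $(\alpha^i,\beta^i)$ fires at time $T_i$. At that time $(\hat h,\check h)$ represents $h(M_i)$. The last assertion is now Lemma~\ref{lem:restart} for the constant sequence $v(j)=h(M_i)$.
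\end{proof}

Let $(p,q)$ be the fraction of the value returned by the last loop. The running time of the program is $T_\ell$, so the first statement of the theorem follows from Claim~\ref{cl:invariant}. Finally, append the output register
\[
u_0=1,\qquad u_{n+1}=p_n^2+\sum_{i=0}^{\ell}(\alpha^i_n)^2.
\]
If some loop diverges, or if the program halts and $n\leq T_\ell$, then some $\alpha^i_n$ is nonzero, so $u_{n+1}>0$. If the program halts and $n>T_\ell$, then $u_{n+1}=p_n^2$, which is zero exactly when the returned value is zero. This proves the second statement.

Up to the names of registers, the equations added for a loop depend only on that loop and on the guard of the preceding one. This gives the bounds on the size.
\end{proof}

We say that a system with $r$ inputs \emph{computes} $f\colon\N^r\to\N$ \emph{in time} $T\colon\N^r\to\N$ if it has registers $p,q$ such that $(p,q)$ represents $f(x)$ at all times $n>T(x)$, on every input $x\in\N^r$.

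\begin{theorem}\label{thm:elementary}
A function is elementary if and only if some triangular system computes it in elementary time. Moreover, for every elementary set $L\subseteq\N^r$ there is a triangular system with $r$ inputs such that
\[
L=\{x\in\N^r : u_n(x)=0\text{ for some }n\in\N\}.
\]
\end{theorem}

\begin{proof}
For an elementary function, apply Theorem~\ref{thm:simulation} to the program from Proposition~\ref{prop:programs}. For a set $L$, do this with the function that is $0$ on $L$ and $1$ elsewhere. Conversely, the state of a fixed system at time $n$ is computable in time elementary in $n$ and $x$. So if $T$ is elementary, then so is $p_{T(x)+1}/q_{T(x)+1}$.
\end{proof}

\begin{remark}
The denominator $q$ cannot be dropped. For fixed $n$, a register is an integer polynomial in the input. If it were ultimately equal to $f(x)$ for every $x\in\N$, then $x-y$ would divide $f(x)-f(y)$ for all $x,y$. This fails already for $f(x)=2^x$.
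\end{remark}

\section{Hardness of finding zeros}
\label{sec:zeros}

Every further exponential costs one more loop, and hence a constant number of registers. This gives the main result.

\begin{theorem}\label{thm:tower}
The Skolem problem for poly-recursive sequences is \TOWER-hard, already for triangular systems over $\Z$ of bounded degree. Moreover, for every $k\geq1$ there is a fixed triangular system with one input, of dimension $O(k)$, for which the following problem is $k$-\EXPTIME-hard: given $e\in\N$ in binary, decide whether $u_n(e)=0$ for some $n$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:programs} we can fix a program for the function $U$. For $k\in\N$, consider the program that on input $e$ computes the constant $2$, obtains $t=\exp_k(e)$ by $k$ power loops, and then returns $U(e,t)$. It has $k+O(1)$ loops, taken from a finite set that does not depend on $k$. Theorem~\ref{thm:simulation} turns it, in time polynomial in $k$, into a triangular system $\mathcal S_k$ of dimension $O(k+1)$ and bounded degree. For every $e\in\N$,
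\begin{equation}\label{eq:Sk}
\mathcal S_k\text{ has a zero on input }e\quad\text{if and only if}\quad U(e,\exp_k(e))=0.
\end{equation}

Let a language $L$ be decided by a machine $\mathcal M$ in time $\exp_{\eta(n)}(1)$, where $\eta$ is elementary. Map a word $\omega$ to the system $\mathcal S_{\eta(|\omega|)}$, with its input set to the code $e$ of $(\mathcal M,\omega)$. This takes elementary time. Since $e\geq1$, by~\eqref{eq:Sk} the output has a zero exactly when $\omega\in L$. This proves \TOWER-hardness.

Now fix $k$, and let $\mathcal M$ decide $L$ in time $\exp_k(\pi(n))$ for a polynomial $\pi$. For all but finitely many words $\omega$, the code of $(\mathcal M,\omega)$ satisfies $e\geq2^{|\omega|}\geq\pi(|\omega|)$. For these words, $\mathcal S_k$ has a zero on input $e$ exactly when $\omega\in L$. The remaining words are handled by a finite table.
\end{proof}

The lower bound carries over to two other restricted forms. Following~\cite{CMPPS}, a sequence is \emph{simple poly-recursive} if it is given by its first $d$ terms and one recurrence $s_{n+d}=P(s_n,\ldots,s_{n+d-1})$, where $P$ is a polynomial over $\Q$. This is a proper subclass of the poly-recursive sequences~\cite{CMPPS}.

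\begin{corollary}
The Skolem problem is \TOWER-hard for systems of degree at most $2$, and for simple poly-recursive sequences of integers.
\end{corollary}

\begin{proof}
Take a system of dimension $k$ with update map $F$, states $\vec u_n$ and output $u_n$.

For the first statement, write $F=F_d\circ\cdots\circ F_1$, where each $F_t$ with $t<d$ keeps its arguments and appends a product of two of them, and $F_d$ is affine. Define a system with blocks of registers $\vec w^{\,0},\ldots,\vec w^{\,d-1}$ by
\[
\vec w^{\,0}_{n+1}=F_d(\vec w^{\,d-1}_n),\qquad \vec w^{\,t}_{n+1}=F_t(\vec w^{\,t-1}_n)\quad\text{for }1\leq t<d,
\]
starting from $\vec w^{\,0}_0=\vec u_0$ and $\vec w^{\,t}_0=F_t(\vec w^{\,t-1}_0)$. Then $\vec w^{\,0}_n=\vec u_1$ for $1\leq n\leq d$, and $\vec w^{\,0}_{n+d}=F(\vec w^{\,0}_n)$ for all $n$. So $\vec w^{\,0}_n=\vec u_{\lceil n/d\rceil}$, and one register of this quadratic system takes the same values as $u$.

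For the second statement, let $L=2k+1$ and let $s$ be the concatenation, for $n=0,1,2,\ldots$, of the blocks
\[
1,\ 2,\ \ldots,\ k+1,\quad 2u^1_n+1,\ \ldots,\ 2u^{k-1}_n+1,\quad u_n
\]
of length $L$. Then $s$ has a zero if and only if $u$ does. Call the first $k+1$ entries of a block its \emph{markers}.

Consider a window $(s_n,\ldots,s_{n+2L-1})$, and call $\rho=n\bmod L$ its \emph{phase}. The window contains the whole block preceding the block of $s_{n+2L}$. Hence $s_{n+2L}$ is obtained by applying to the window a polynomial $R_\rho$ over $\Q$ that depends only on $\rho$.

Markers occupy more than half of the residues modulo $L$. So for phases $\rho\neq\rho'$, some coordinate of the window is a marker in both phases, and the two markers differ. An affine function of this coordinate is thus $1$ on all windows of phase $\rho$ and $0$ on all windows of phase $\rho'$. Let $E_\rho$ be the product of these functions over all $\rho'\neq\rho$. Then $s$ satisfies the recurrence given by $P=\sum_\rho E_\rho R_\rho$. Both reductions take elementary time.
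\end{proof}

In the proof of Theorem~\ref{thm:tower} the system computes its own time bound. If the bound comes from an unknown initial value, we get undecidability. An analogous result for compositions of the operations in Theorem~\ref{thm:mazzanti} is given in~\cite{IPS}. In fact, we can even take the unknown to be the index $n$. The \emph{diagonal} of a system with one input is the sequence $u_n(n)$. For example, $n^n$ is the diagonal of $u_0=1$, $u_{n+1}=x\,u_n$.

\begin{theorem}\label{thm:undecidable}
There is a fixed triangular system with two inputs such that, for every $e\in\N$, the following are equivalent:
\begin{enumerate}
\item[(a)] $e\in K$;
\item[(b)] $u_n(e,n)=0$ for some $n\in\N$;
\item[(c)] $u_n(e,x)=0$ for some $n\in\N$ and $x\in\R$.
\end{enumerate}
Hence the Skolem problem is undecidable for diagonals, and for systems with one unknown initial value ranging over any of $\N$, $\Z$, $\Q$, $\R$.
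\end{theorem}

\begin{proof}
Choose $k\geq1$ such that the program for $U$ halts on every input $(e,t)\in\N^2$ in time at most $\exp_{k-1}(\max(e,t))$. Consider the program that on input $(e,x)$ applies the logarithm loop $k$ times in succession, starting from $x$, and returns $U(e,t)$ for the resulting number $t$. It is legal on $\N\times\R$, and it halts exactly when $x=\exp_k(t)$ for some $t\in\N$. Take the system given by Theorem~\ref{thm:simulation}.

Clearly (b) implies (c). If (c) holds, then the program returns $0$ on $(e,x)$, so $U(e,t)=0$ for some $t$, which is (a). Now assume (a). Then $U(e,t)=0$ for all large $t$. For $t\geq e$, the running time on input $(e,\exp_k(t))$ is at most
\[
\sum_{i=0}^{k-1}\bigl(\exp_i(t)+1\bigr)+\exp_{k-1}(t)\ \leq\ (k+1)\exp_{k-1}(t)+k.
\]
For large $t$ this is at most $\exp_k(t)-2$, so (b) holds with $n=\exp_k(t)$.
\end{proof}

\section{Applications in automata and polynomial loops}
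\label{sec:applications}

\subparagraph*{Ultimate behaviour.}
Equality of poly-recursive sequences is decidable~\cite{BDSW}. For linear recursive sequences, ultimate equality reduces to equality by skipping as many terms as the order of the difference. In the polynomial case, the number of terms to skip has no elementary bound.

\begin{corollary}\label{cor:ultimate}
Given a triangular system, it is \TOWER-hard to decide each of the following properties of its output: being ultimately zero, being ultimately periodic, being bounded, and being linear recursive.
\end{corollary}

\begin{proof}
The outputs $u$ constructed for Theorem~\ref{thm:tower} take values in $\N$. Append a register holding $n$, and a new output
\begin{equation}\label{eq:w}
w_0=1,\qquad w_{n+1}=(n+2)\,u_n\,w_n.
\end{equation}
If $u$ has a zero, then $w$ is ultimately zero and has all four properties. Otherwise $w_n\geq(n+1)!$, and $w$ has none of them.
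\end{proof}

A sequence of integers is bounded exactly when it has a cancelling polynomial in one variable, in the sense of~\cite{CMPPS}. So although every poly-recursive sequence has a cancelling polynomial, the least possible number of variables cannot be computed in elementary time.

\subparagraph*{Polynomial automata.}
A polynomial automaton~\cite{BDSW} has one polynomial update map for each letter of its alphabet. Theorem~\ref{thm:tower} says that it is \TOWER-hard to decide whether such an automaton outputs $0$ on some word in $a^*$.

\begin{corollary}
It is undecidable whether a given polynomial automaton over $\Z$ outputs $0$ on some word in $a^*b^*$.
\end{corollary}

\begin{proof}
Take the system of Theorem~\ref{thm:undecidable}, with inputs $(e,0)$. Let $a$ increment the second input and leave the other registers unchanged, and let $b$ apply the update map. The output on $a^mb^n$ is $u_n(e,m)$.
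\end{proof}

\subparagraph*{Reachability.}
To pass from zeros to reachability we multiply the whole state by the output, as was done for linear recurrences in~\cite{MMK}. Consider a system with update map $F=(P_1,\ldots,P_k)$ of degree at most $d$. Put $P_i^*=\xi_0^d\,P_i(\xi_1/\xi_0,\ldots,\xi_k/\xi_0)$ and
\[
F^*(\xi_0,\ldots,\xi_k)=\xi_k\cdot(\xi_0^d,P_1^*,\ldots,P_k^*).
\]
This map is homogeneous of degree $d+1$. By induction, for any complex initial state,
\begin{equation}\label{eq:homogeneous}
(F^*)^n(1,\vec u_0)=\lambda_n\cdot(1,\vec u_n),\qquad\text{where }\lambda_0=1\text{ and }\lambda_{n+1}=\lambda_n^{d+1}u_n.
\end{equation}
So the orbit of $(1,\vec u_0)$ reaches the origin, and then stays there, if and only if $u$ has a zero.

\begin{corollary}
Given a polynomial map with integer coefficients and an integer point, it is \TOWER-hard to decide whether the orbit of the point reaches the origin, and also whether this orbit is finite.
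\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:tower} with~\eqref{eq:homogeneous}, after inserting a first register that holds $n$. If $u$ has no zero, this register makes the points $\lambda_n\cdot(1,\vec u_n)$ pairwise different.
\end{proof}

\begin{corollary}
There is a fixed polynomial map $H\colon\C^m\to\C^m$ with integer coefficients for which the following problem is undecidable: given a line $\Lambda\subseteq\C^m$ defined over $\Q$, does $H^n(\Lambda)$ contain the origin for some $n$?
\end{corollary}

\begin{proof}
Let $F_1$ be the update map of the system from Theorem~\ref{thm:undecidable}. Let $F_2$ be the update map of a system with one input $x$ and output $\prod_{j<n}(x-j)$. Put $H=F_1^*\times F_2^*$. For fixed $e$, consider the starting points in~\eqref{eq:homogeneous} for the inputs $(e,x)$ and $x$. As $x$ ranges over $\C$, these pairs form a line $\Lambda_e$.

The point of $\Lambda_e$ with parameter $x$ reaches the origin if and only if both outputs have a zero. For the second output this means $x\in\N$. By Theorem~\ref{thm:undecidable}, such a point exists if and only if $e\in K$.
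\end{proof}

\subparagraph*{Polynomial invariants.}
The \emph{strongest polynomial invariant} of a system is the ideal of all polynomials over $\Q$ that vanish on all its states. The corresponding ideal is computable for affine programs, and uncomputable for polynomial programs with nondeterministic branching~\cite{HOPW}. For a single polynomial map, computability was left open in~\cite{MMK}. We show that the answer can be too large to write down in elementary time.

\begin{corollary}
For every $k\geq1$ there is a triangular system of dimension $m=O(k)$, with bounded degree, coefficients and initial values, such that every generating set of its strongest polynomial invariant contains a polynomial of degree at least $\exp_k(1)^{1/m}$.
\end{corollary}

\begin{proof}
Take the program without inputs that computes $\exp_{k+1}(1)$ by $k+1$ power loops and then returns $0$. It halts in time $T\geq\exp_k(1)$. Apply Theorem~\ref{thm:simulation} and append the register $w$ as in~\eqref{eq:w}. Then $w_0<w_1<\cdots<w_T$, and $w$ is ultimately zero.

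Let $Z\subseteq\C^m$ be the zero set of the invariant. The register $w$ takes finitely many values, so the invariant contains a nonzero polynomial in $w$ alone. Hence $w$ is constant on each irreducible component of $Z$, and $Z$ has more than $T$ components. By B\'ezout's inequality, a subset of $\C^m$ defined by polynomials of degree at most $\delta$ has at most $\delta^m$ irreducible components. Therefore $\delta^m>T$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

Iterating one triangular polynomial map is enough to compute any elementary function exactly. As a consequence, the Skolem problem for poly-recursive sequences is \TOWER-hard, and one unknown initial value makes it undecidable.

Decidability without unknowns remains open. Our construction stops at \TOWER{} because each clock fires only once, so the number of loops is bounded by the dimension. The theorem of~\cite{BGT} quoted in Section~\ref{sec:introduction} prevents the direct reuse of a clock after unboundedly long waits. This suggests a converse to the second part of Theorem~\ref{thm:elementary}: for a fixed system, is the set of inputs in $\N^r$ on which the output has a zero always elementary?

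Our clocks also rely on erasing information, so the maps we construct are not injective. It would be interesting to know whether the Skolem problem is non-elementary for polynomial automorphisms.

\end{document}
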